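# A polynomial counterexample to BLD remetrization of branched covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong proved that for every $n\ge3$ some degree-two branched cover of the round $n$-sphere is not of bounded length distortion for any quasiconvex, linearly locally contractible source metric. We prove this in a few lines, in all dimensions at once, using the map $(z,u,w)\mapsto(z^2+u^2,u^3,w)$ and the winding number of a round circle. A second explicit map shows that the theorem holds without quasiconvexity. This gives the negative answer to Question 27 of Heinonen and Semmes without Semmes' Poincaré inequality.

## 1. Introduction

Let $\rho$ be the geodesic distance on the unit sphere $\mathbb S^n$. A *branched cover* is a continuous, open, discrete map. A metric $d$ on $\mathbb S^n$ is *compatible* if it induces the usual topology. We write $\ell_d$ for length and $B_d$ for open balls.

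- The metric $d$ is *$C$-quasiconvex* if any two points $p,p'$ are joined by a path of length at most $C\,d(p,p')$.
- It is *linearly locally contractible* (LLC) if there are $\lambda\ge1$ and $r_*>0$ such that every ball $B_d(p,r)$ with $r<r_*$ contracts inside $B_d(p,\lambda r)$.
- A branched cover $f\colon(\mathbb S^n,d)\to(\mathbb S^n,\rho)$ has *bounded length distortion* (is BLD) if there is $L\ge1$ such that
$$L^{-1}\ell_d(\gamma)\le \ell_\rho(f\circ\gamma)\le L\,\ell_d(\gamma)$$
for every path $\gamma$, infinite lengths being allowed.

These are the conventions of [8]. Heinonen and Semmes [5, Question 27] asked whether every branched cover $\mathbb S^n\to\mathbb S^n$, $n\ge3$, is BLD for some compatible Ahlfors $n$-regular LLC source metric.

### Previous results

The negative answer is due to Guo and Williams [2, 3]; see also [4]. They prove a porosity theorem for branch values by methods of quantitative topology, and apply it to a cover whose branch values have positive volume. Zhong then gave a direct proof of the following statement.

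> **Theorem** (Zhong [8, Theorem 1.2]). For every $n\ge3$ there is an orientation-preserving degree-two branched cover $\mathbb S^n\to(\mathbb S^n,\rho)$ that is not BLD for any compatible, quasiconvex, LLC source metric.

The proof in [8, Section 3] is the simplest one we know of. It builds a cover of $\mathbb S^3$ whose branch values have a cusp, and finds short loops that are essential in the preimages of much larger neighborhoods. To show that they are essential, it classifies the local double cover by its monodromy, extends the resulting equivalence across the branch set, and identifies a model surface with an annulus. Higher dimensions are reached by iterated suspension.

Both routes reach Question 27 through the fact that an Ahlfors $n$-regular LLC metric $n$-sphere is quasiconvex. That fact is deduced from Semmes' Poincaré inequality [7]; see [8, Corollary 2.3].

### What is new

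Fix $n\ge3$. Identify $\mathbb S^n$ with $\mathbb R^n\cup\{\infty\}$ by stereographic projection, and write points of $\mathbb R^n$ as
$$(z,u,w)\in\mathbb C\times\mathbb R\times\mathbb R^{n-3},\qquad z=x+iy.$$
When $n=3$, the coordinate $w$ is always $0$. Both maps below fix $\infty$.

**Theorem 1.** *The map*
$$F(z,u,w)=(z^2+u^2,\ u^3,\ w)$$
*is an orientation-preserving degree-two branched cover of $(\mathbb S^n,\rho)$. It is not BLD for any compatible, quasiconvex, LLC source metric.*

This proves Zhong's theorem in full. The idea of a short essential loop near a cusp is Zhong's. The simplification is that, for $F$, the loop is a round circle linking a coordinate subspace. No covering space theory, model surface or suspension is needed.

The second result is stronger and, to our knowledge, new.

**Theorem 2.** *Let $\delta_k=16^{-k^2}$ and $g(u)=\sum_{k\ge1}4^k\operatorname{dist}(u,2\delta_k\mathbb Z)$. The map*
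$$G(z,u,w)=\bigl(z^2+g(u)+\sqrt{|w|},\ u,\ w\bigr)$$
*is an orientation-preserving degree-two branched cover of $(\mathbb S^n,\rho)$. It is not BLD for any compatible LLC source metric.*

Theorem 2 assumes neither quasiconvexity nor Ahlfors regularity. It therefore contains the negative answer to Question 27 (stated as Corollary 1.3 in [8]) with no appeal to [7].

Section 2 is the complete proof of Theorem 1, and Section 3 proves Theorem 2. Section 4 checks that the branch values of both maps have the additional properties listed in [8, Corollary 1.6(i)–(ii)]. No result from the references is used in any proof. We do not treat the separate results of [8] on pullback metrics, general porosity bounds and target changes.

## 2. Proof of Theorem 1

The length element of $\rho$ is $2|dp|/(1+|p|^2)$. So spherical length is always at most twice Euclidean length, and in the unit ball it is at least Euclidean length.

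**The map is a branched cover.** Let $Q(z,u,w)=(z^2,u,w)$, $Q(\infty)=\infty$, be the standard orientation-preserving branched double cover of $\mathbb S^n$. Then $F=H\circ Q$, where
$$H(z,u,w)=(z+u^2,u^3,w).$$
This is an orientation-preserving homeomorphism of $\mathbb R^n$, and hence of $\mathbb S^n$. The first assertion follows.

**There is no metric.** Suppose that $d$ is compatible, $C$-quasiconvex and LLC with constants $\lambda,r_*$, and that $F$ is BLD with constant $L$. By quasiconvexity and the upper length inequality, $F$ is $CL$-Lipschitz.

For small $t>0$, consider the circle
$$\gamma(\theta)=(t\cos\theta,\ t\sin\theta,\ 0),\qquad 0\le\theta\le2\pi,$$
in the $(x,u)$-plane, and let $p=\gamma(0)$. Its image
$$F(\gamma(\theta))=(t^2,\ t^3\sin^3\theta,\ 0)$$
has Euclidean length $4t^3$. Hence $\ell_d(\gamma)\le 8Lt^3$. The loop $\gamma$ therefore lies in $B_d(p,8Lt^3)$ and contracts in $B=B_d(p,8\lambda Lt^3)$.

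The function $x+iu$ winds once around $0$ along $\gamma$. So $B$ contains a point $p'$ of the set $\{x=u=0\}\cup\{\infty\}$.

Now $F(p)=(t^2,0,0)$, whereas $F(p')$ is either $\infty$ or of the form $(-y^2,0,w)$. Thus $F(p')$ is outside the open Euclidean ball of radius $t^2$ about $F(p)$. That ball lies in the unit ball, so
$$t^2\le\rho(F(p),F(p'))\le CL\,d(p,p')\le 8\lambda CL^2\,t^3 .$$
This is false for small $t$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

The $k$-th term of $g$ is at most $4^{-k}$, so $g$ is continuous. We have $G=H'\circ Q$, where
$$H'(z,u,w)=\bigl(z+g(u)+\sqrt{|w|},\,u,\,w\bigr)$$
is an orientation-preserving homeomorphism. This proves the first assertion.

Suppose that $d$ is compatible and LLC with constants $\lambda,r_*$, and that $G$ is BLD with constant $L$. Put $P(u)=(0,u,0)$. We show that $P|_{[0,1]}$ has finite $d$-length while its image has infinite length.

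The reason is that two small linked sets must be close in an LLC metric, and at each scale $\delta_k$ a chain of such sets runs along $P$. Chains of short linked circles were used by Burago, Ivanov and Shoenthal [1] to obstruct Lipschitz embeddings into $\mathbb R^3$; see also [6]. The function $g$ is a variant of the classical Takagi–van der Waerden function.

Fix $k$, and put $\delta=\delta_k$ and $h=4^k\delta$. Then $h^2\le\delta$. We take $k$ so large that
$$7L\delta<r_*\qquad\text{and}\qquad 7\lambda L\delta<\operatorname{dist}_d\bigl(P([0,2]),\infty\bigr).\tag{1}$$
For $\nu\in\mathbb Z$, let $I_\nu=[(\nu-1)\delta,(\nu+1)\delta]$.

**Step 1: the graph of $g$ zigzags.** Let $s$ be the sum of the first $k-1$ terms of $g$. Its Lipschitz constant is less than $4^k/3$, so $s$ changes by less than $h/3$ over a distance at most $\delta$. The terms after the $k$-th vanish on $\delta\mathbb Z$. Hence
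$$g(j\delta)=s(j\delta)+h\quad(j\text{ odd}),\qquad g(m\delta)=s(m\delta)\quad(m\text{ even}).$$

In particular, $g$ changes by more than $2h/3$ between consecutive points of $\delta\mathbb Z$. Its variation on $[0,1]$ is thus at least $\frac23 4^k$. Since $k$ is arbitrarily large, the bounded path $G(P(u))=(g(u),u,0)$, $0\le u\le 1$, is not rectifiable:
$$\ell_\rho(G\circ P|_{[0,1]})=\infty.\tag{2}$$

Define levels
$$c_j=s(j\delta)+h/3\quad(j\text{ odd}),\qquad c_m=s(m\delta)+2h/3\quad(m\text{ even}).$$
The bound on the change of $s$, together with $g\ge s$, gives for $j$ odd and $m=j\pm1$
$$g(m\delta)<c_j<c_m<g(j\delta),\qquad\text{and}\qquad g>c_m-h\ \text{ on } I_m.\tag{3}$$
By the intermediate value theorem, for each $\nu\in\mathbb Z$ we can choose $v_\nu\in[\nu\delta,(\nu+1)\delta]$ with $g(v_\nu)=c_\nu$.

**Step 2: small sets.** Let
$$K_\nu=\bigl\{(z,u,w):\ z^2+g(u)+\sqrt{|w|}=c_\nu,\ \ u\in I_\nu,\ \ |w|\le\delta\bigr\}.$$
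We claim that
$$d(p,P(v_\nu))\le 6L\delta\qquad\text{for all }p\in K_\nu.\tag{4}$$

Given $p=(z,u,w)\in K_\nu$, move $(u,w)$ along the straight segment to $(v_\nu,0)$. At the same time, let $z$ vary as a continuous square root of the real number $c_\nu-g(u)-\sqrt{|w|}$. This is possible because the square root is continuous on $\mathbb R$ if we set $\sqrt{-a}=i\sqrt a$ for $a\ge0$; we choose the sign to match the initial value of $z$.

The resulting path joins $p$ to $P(v_\nu)$. Its image under $G$ is a segment of Euclidean length at most $3\delta$. The lower length inequality gives (4).

**Step 3: consecutive sets are linked.** Let $j\in[0,1/\delta]$ be odd and let $m=j\pm1$. We claim that
$$d(P(v_j),P(v_m))\le13\lambda L\delta.\tag{5}$$

Let $(\alpha,\beta)$ be the component of $\{g>c_j\}$ containing $j\delta$. By (3), $[\alpha,\beta]\subset I_j$ and $g(\alpha)=g(\beta)=c_j$. The two arcs
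$$u\mapsto\Bigl(\pm i\sqrt{g(u)-c_j},\ u,\ 0\Bigr),\qquad \alpha\le u\le\beta,$$
form a loop $\gamma$ in $K_j$. By (4) and (1), this loop contracts in $B=B_d(P(v_j),7\lambda L\delta)$, and $\infty\notin B$.

Let $\eta(u)$ be the point of $I_m$ nearest to $u$. Define a continuous function $\Phi\colon\mathbb R^n\to\mathbb C$ by
$$\Phi(z,u,w)=\bigl(x^2+g(\eta(u))+\sqrt{|w|}-c_m\bigr)+iy.$$
The map $\eta$ fixes one of $\alpha,\beta$ and sends the other to $j\delta$. So at the two common endpoints of the arcs, $\Phi$ takes the values
$$c_j-c_m<0\qquad\text{and}\qquad g(j\delta)-c_m>0.$$
Away from these endpoints, $\Phi$ maps one arc into the open upper half-plane and the other into the open lower half-plane. Thus $\Phi\circ\gamma$ has winding number $\pm1$ about $0$, and $\Phi$ has a zero $p'=(z,u,w)$ in $B$.

At this zero, $y=0$ and $g(\eta(u))\le c_m$. By (3), $g>c_m$ at both endpoints of $I_m$. Hence $\eta(u)$ is an interior point of $I_m$, and so $u=\eta(u)$. The equation $\Phi(p')=0$ now reads
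$$z^2+g(u)+\sqrt{|w|}=c_m,\qquad z\in\mathbb R.$$
By (3) again, $\sqrt{|w|}\le c_m-g(u)<h$, so $|w|\le\delta$. Therefore $p'\in K_m\cap B$, and (4) gives
$$d(P(v_j),P(v_m))\le 7\lambda L\delta+6L\delta\le 13\lambda L\delta.$$

**Step 4: conclusion.** Let $0\le a<b\le1$. Summing (5) over consecutive indices gives
$$d\bigl(P(v_{\lfloor a/\delta\rfloor}),P(v_{\lfloor b/\delta\rfloor})\bigr)\le13\lambda L\,(b-a+\delta).$$
The two parameters on the left are within $\delta$ of $a$ and $b$, respectively. Letting $k\to\infty$ and using compatibility, we obtain
$$d(P(a),P(b))\le 13\lambda L\,(b-a).$$
So $\ell_d(P|_{[0,1]})\le13\lambda L$. Together with (2), this contradicts the upper length inequality. $\qquad\blacksquare$

**Remark.** Winding numbers are homology invariants. Both theorems therefore remain true, with the same proofs, if LLC is weakened to the vanishing of the maps
$$H_1(B_d(p,r);\mathbb Z)\to H_1(B_d(p,\lambda r);\mathbb Z),\qquad r<r_*.$$
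This is the homological condition used in [8, Lemma 3.1].

## 4. The branch values

**Proposition 3.** *Let $A$ be the set of branch values of $F$ or of $G$.*

1. *$A$ is the image of a great $(n-2)$-sphere under a homeomorphism of $\mathbb S^n$, and it lies in a great $(n-1)$-sphere.*
2. *For $a\in A$ and $0<R<\pi$, the ball $B_\rho(a,R)$ contains a ball of radius $R/4$ disjoint from $A$.*
3. *$A$ has Hausdorff dimension $n-2$.*

*Proof.* The branch values of $Q$ form the great sphere $E=\{z=0\}\cup\{\infty\}$. So $A$ is $H(E)$ or $H'(E)$. Both sets lie in the great sphere $\Sigma=\{y=0\}\cup\{\infty\}$, which proves part 1.

For part 2, center the ball at the point reached from $a$ by travelling a distance $R/2$ along a geodesic perpendicular to $\Sigma$. This point has distance $R/2$ from both $a$ and $\Sigma$.

For part 3, the set $A\setminus\{\infty\}$ projects onto the whole $(u,w)$-space, so its dimension is at least $n-2$. For $F$, this set is $\{(u^2,u^3,w)\}$, a smooth image of $\mathbb R^{n-2}$, which gives the upper bound.

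For $G$, use the notation $\delta,h$ of Section 3. On an interval of length $\delta$, the sum of the first $k$ terms of $g$ changes by at most $4h/3$. The sum of the remaining terms lies between $0$ and $h\sum_{\nu\ge1}4^{-\nu}=h/3$. Hence each bounded part of $M=\{(g(u),u,w)\}$ is covered by
$$O\bigl(4^k\delta^{-(n-2)}\bigr)=O\bigl(\delta^{-(n-2)-1/(2k)}\bigr)$$
cubes of side $\delta$. Letting $k\to\infty$ shows that $M$ has Hausdorff dimension at most $n-2$.

Finally, $A\setminus\{\infty\}$ is the image of $M$ under $(z,u,w)\mapsto(z+\sqrt{|w|},u,w)$. This map is locally Lipschitz on $\{w\ne0\}$ and is the identity on $\{w=0\}$, so it does not increase Hausdorff dimension. $\qquad\blacksquare$
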